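\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\renewcommand{\H}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[The evaporation threshold]{The evaporation threshold for drops with discrete charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the variational model of Muratov, Novaga and Zaleski for a
three-dimensional liquid drop carrying $N$ point charges, each
surrounded by a solvation ball of small radius $\eps$. For every value
of the coupling constant $\gamma$, we show that minimizers cease to
exist when $N$ exceeds $e(\gamma)/(\gamma\eps)$ by an amount of exact
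order $\eps^{-1/2}$. Here $e(\gamma)$ is the least energy per charge of
a free droplet, and it equals $4\pi$ for large $\gamma$. Previously only
the order of magnitude of the threshold was known, and only for large
$\gamma$. Above the threshold, generalized minimizers consist of one
nearly spherical, critically charged drop and of droplets of size $\eps$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the amount of charge that a liquid drop can
hold. In the classical description by Lord Rayleigh \cite{Ray} the drop
is a perfect conductor, and surface tension keeps it spherical up to a
critical charge. As a minimization problem this model is ill-posed. In
three dimensions there is no minimizer for any positive charge, because
very small droplets can carry the charge away at a negligible cost in
area \cite{GNR1} (see also \cite{MN}). Real drops do lose charge by
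emitting ions \cite{IT}, but ions have a definite charge and size.

Muratov, Novaga and Zaleski \cite{MNZ} took this into account by
introducing the energy
\begin{equation}\label{energy}
E(\Om,X):=P(\Om)+\gamma\eps^3\,W(X),\qquad
W(X):=\sum_{\{x,y\}\subset X,\ x\neq y}\frac1{|x-y|}.
\end{equation}
Here $\Om\subset\R^3$ is the drop, of volume $4\pi/3$, $P$ is the
perimeter, and $X$ is a set of $N$ point charges. The solvation balls
$B_\eps(x)$, $x\in X$, must be disjoint and contained in $\Om$. Thus
$\eps$ is the ratio between the size of an ion and that of the drop,
while $\gamma>0$ depends on the liquid but not on the size of the drop.

It is proved in \cite{MNZ} that minimizers always exist in a generalized
sense, with finitely many components infinitely far apart. For $\gamma$
above a universal constant and $\eps$ small, it is also shown there that
a true minimizer exists if $N\le c/(\gamma\eps)$, and that none exists if
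$C/(\gamma\eps)\le N\le\delta_0\eps^{-2}$, for certain constants $c$,
$C$, $\delta_0$. The transition therefore occurs far below the Rayleigh
limit, which has order $\eps^{-3/2}$. For $N=2$ the problem is solved
explicitly in \cite{MNZ}, with a transition at $\gamma\simeq8\pi/\eps$.
These results leave open whether there is a sharp threshold and what its
value is. They also leave open the case of moderate or small $\gamma$,
and the range of $N$ between $\delta_0\eps^{-2}$ and the largest
admissible value $\eps^{-3}$. We are not aware of later progress on these
questions.

Sharp thresholds are known for some related continuum models: for flat
conducting drops \cite{MNR1}, for their higher-dimensional analogue
\cite{Riesz} (after \cite{GNR2}), and for Gamow's model \cite{CG}. In
those problems the minimizers are exactly balls. For \eqref{energy}
neither the drop nor the charges are explicit, and the positions of the
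latter solve a perturbation of Thomson's problem.

Our starting point is the analysis of flat drops in a confining potential
by Muratov, Novaga and Ruffini \cite{MNR2}. There a scale invariant lower
bound on the energy puts a fixed price on each unit of charge carried by
a small piece of liquid. A drop sheds charge exactly when its potential
exceeds this price \cite[Theorem 1]{MNR2}. Below that level a small piece
can be removed and its charge redistributed, the loss being absorbed by
the perimeter \cite[Lemma 13 and Proposition 21]{MNR2}. For
three-dimensional conductors the price is zero, which is why Rayleigh's
model is ill-posed. For \eqref{energy} it is a positive number
$e(\gamma)\eps^2$. Since the potential of a round drop is about
$\gamma\eps^3N$, one expects a threshold at
\begin{equation}\label{Nstar}
N_*:=\frac{e(\gamma)}{\gamma\eps}.
\end{equation}

We prove that this is so. In Theorem \ref{teoprice} we study $e(\gamma)$,
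and in Theorem \ref{teoshape} we show that all minimizers are close to a
ball with charges in a nearly optimal Thomson configuration. Theorem
\ref{teomain} is the main result. For every $\gamma>0$ it places the
transition between $N_*+\frac1{200}\sqrt{N_*}$ and
$N_*+\frac32\sqrt{N_*}$, up to additive constants, and it gives
nonexistence for all larger $N$. Theorem \ref{teogen} describes what
replaces minimizers above the threshold. Lastly, in Theorem \ref{teoasy}
we compute the limit energy and find the critical coupling for any fixed
number of charges.

\section{Statement of the main results}

We write $B_r:=B_r(0)$ and $\lambda:=\gamma\eps^3$, and inclusions between
sets of finite perimeter are meant up to null sets. The isoperimetric
inequality reads $P(\Om)\ge c_0|\Om|^{2/3}$, with $c_0:=(36\pi)^{1/3}$.

A \emph{configuration} is a pair $(\Om,X)$, where $\Om\subset\R^3$ has
finite volume and perimeter, $X$ is finite, and the open balls
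$B_\eps(x)$, $x\in X$, are disjoint and contained in $\Om$. We denote by
$\A_{m,N}$ the class of configurations with $|\Om|=m$ and $\#X=N$, and set
$\A_N:=\A_{4\pi/3,N}$. This class is nonempty if and only if
$N\le\eps^{-3}$. A configuration is a \emph{minimizer} if it minimizes $E$
in the class $\A_{m,N}$ to which it belongs. Replacing $(\Om,X,\eps)$ by
$(\Om/r,X/r,\eps/r)$, with $\gamma$ unchanged, multiplies the energy by
$r^{-2}$.

A \emph{generalized minimizer} for $\A_N$ is a finite family of
configurations $(\Om_i,X_i)$ of positive volume, called its components,
such that
\begin{equation}\label{genmin}
\sum_i|\Om_i|=\frac{4\pi}3,\qquad \sum_i\#X_i=N,\qquad
\sum_iE(\Om_i,X_i)=\inf_{\A_N}E.
\end{equation}
The only result of \cite{MNZ} that we use is that \emph{a generalized
minimizer exists for all $\gamma,\eps>0$ and $N\le\eps^{-3}$}.

The price of a charge is defined by
\begin{equation}\label{price}
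e(\gamma):=\inf\left\{\frac{E(\Om,X)}{\eps^2\,\#X}\ :\ (\Om,X)
\text{ is a configuration},\ X\ne\emptyset\right\}.
\end{equation}
There is no volume constraint in \eqref{price}, so $e(\gamma)$ does not
depend on $\eps$. A single solvation ball shows that $e(\gamma)\le4\pi$.

\begin{theorem}\label{teoprice}
The function $e$ is positive, nondecreasing and concave on $(0,\infty)$,
and $e(\gamma)=4\pi$ for $\gamma\ge65$. Moreover, there are universal
constants $c,C>0$ such that $c\gamma^{1/3}\le e(\gamma)\le C\gamma^{1/3}$
for $\gamma\le1$.
\end{theorem}

So single ions are the cheapest carriers of charge when $\gamma$ is large,
and clusters are cheaper when $\gamma$ is small. The number $65$ is not
meant to be optimal.

In the next three theorems $\gamma_0>0$ is arbitrary, and
\begin{equation}\label{standing}
\gamma\ge\gamma_0,\qquad 0<\eps\le\eps_0,\qquad 1\le N\le\eps^{-3}.
\end{equation}
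The positive constants $\eps_0$ and $C$ depend only on $\gamma_0$. We
denote by $T(n)$ the minimum of $W$ among sets of $n$ points of
$\overline B_1$, with $T(0)=T(1)=0$. By Lemma \ref{lemthomson} below, this
is the minimal energy in Thomson's problem on the unit sphere.

\begin{theorem}\label{teoshape}
Assume \eqref{standing}, let $N\ge2$ and let $(\Om,X)\in\A_N$ be a
minimizer. Then $\gamma\eps N\le C$. Setting
$\eta:=C\eps|\log\eps|^3$, after a translation we have
\begin{equation}\label{shape}
B_{1-\eta}\subset\Om\subset B_{1+\eta},\qquad
\frac{T(N)}{1+\eta}\le W(X)\le\frac{T(N)}{1-\eps},
\end{equation}
and
\begin{equation}\label{sep}
|x|\ge1-2\eta,\qquad |x-y|\ge\frac1{3\sqrt N}\qquad
\text{for all distinct }x,y\in X.
\end{equation}
\end{theorem}

We now state the main result. The number $N_*$ is defined in
\eqref{Nstar}.

\begin{theorem}\label{teomain}
Assume \eqref{standing}.
\begin{enumerate}[(i)]
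\item If $N\le N_*+\frac1{200}\sqrt{N_*}-C$, then $E$ has a minimizer in
$\A_N$.
\item If $N\ge N_*+\frac32\sqrt{N_*}+C$, then $E$ has no minimizer in
$\A_N$.
\end{enumerate}
\end{theorem}

For fixed $\gamma$, both the leading term of the threshold and the sign
and order of its first correction are thus determined. In particular, the
leading term is $4\pi/(\gamma\eps)$ when $\gamma\ge65$. We do not decide
existence inside the remaining window, nor whether the values of $N$ for
which a minimizer exists form an interval. Theorem \ref{teoasy}(ii)
suggests that this depends on fine properties of the sequence $T(n)$.

\begin{theorem}\label{teogen}
Assume \eqref{standing} and $N\le\eps^{-3}/C$. Every generalized minimizer
for $\A_N$ consists of a main drop of volume $\frac{4\pi}3r^3$, with
$1-CN\eps^3\le r\le1$, and possibly of some droplets. Each droplet has
volume at most $C\eps^3$ and carries between $1$ and $C$ charges. If there
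are droplets, the number $n$ of charges in the main drop satisfies
\begin{equation}\label{window}
rN_*+\tfrac1{200}\sqrt{rN_*}-C\le n\le rN_*+\tfrac32\sqrt{rN_*}+C.
\end{equation}
If $\gamma\ge65$, each droplet is a ball of radius $\eps$ with one charge
at its center.
\end{theorem}

The main drop is itself a minimizer, so after rescaling it is described by
Theorem \ref{teoshape}. Our last result concerns two limit regimes.

\begin{theorem}\label{teoasy}
Let $\eps\to0$.
\begin{enumerate}[(i)]
\item If $\gamma$ is fixed and $\eps N\to t\in[0,\infty)$, then
\[
\frac1\eps\Big(\inf_{\A_N}E-4\pi\Big)\to
\begin{cases}
\frac12\gamma t^2&\text{if }\gamma t\le e(\gamma),\\[2pt]
e(\gamma)\,t-\frac{e(\gamma)^2}{2\gamma}&\text{if }\gamma t>e(\gamma).
\end{cases}
\]
\item Let $N\ge2$ be fixed, let $\gamma\eps\to\theta\in(0,\infty)$, and set
\[
\theta_N:=\min_{0\le n<N}\frac{4\pi(N-n)}{T(N)-T(n)}.
\]
For small $\eps$, a minimizer in $\A_N$ exists if $\theta<\theta_N$ and
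does not exist if $\theta>\theta_N$.
\end{enumerate}
\end{theorem}

The limit in (i) is first quadratic and then affine in the charge, like
the relaxed energy of \cite{MNR2}. In (ii) we have $\theta_2=8\pi$, in
agreement with \cite{MNZ}.

\section{Preliminaries: volume adjustments, cuts and point charges}

All constants in this section are universal. We refer to \cite{Maggi} for
the theory of sets of finite perimeter. We first explain how to change the
volume of a configuration. Decreasing it takes some care, since the
solvation balls cannot shrink.

\begin{lemma}\label{lemvol}
Let $(\Om,X)$ be a configuration with $|\Om|>0$, and let $v\ge0$.
\begin{enumerate}[(i)]
\item The dilation of $(\Om,X)$ with volume $|\Om|+v$ is a configuration,
with energy at most $E(\Om,X)+\frac{2P(\Om)}{3|\Om|}v$.
\item If $P(\Om)\le10\pi$, and if $|\Om\Delta B_1|$, $\eps^2\#X$ and $v$
are below a small constant, there is a configuration $(\Om',X)$ with
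\[
|\Om'|=|\Om|-v,\qquad P(\Om')\le P(\Om)+C(1+\eps\,\#X)\,v.
\]
\item If finitely many configurations $(\Om_i,X_i)$ have total volume
$m>0$ and $N$ charges in all, then
$\inf_{\A_{m,N}}E\le\sum_iE(\Om_i,X_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A dilation by a factor $t\ge1$ preserves the constraints and does not
increase $W$. Since $t^2-1\le\frac23(t^3-1)$, we get (i). For (iii),
translate the configurations far apart and take their union. The
interaction between them and the volume lost through overlaps tend to
zero, and the lost volume is restored by (i).

To prove (ii), fix $\zeta\in C_c^\infty(\R^3;\R^3)$ with $|\zeta|\le2$ and
$\zeta(z)=z$ in $B_1$. For small $\tau\ge0$ set $\Phi_\tau(z):=z-\tau\zeta(z)$
and
\[
\Om_\tau:=\Phi_\tau(\Om)\cup\bigcup_{x\in X}B_\eps(x).
\]
The set $\Phi_\tau(\Om)$ contains the balls $B_{\eps'}(x)$, where
$\eps':=(\eps-2\tau)_+$. For any set $A\supset B_{\eps'}(x)$, the
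isoperimetric inequality gives
\[
P(A\cup B_\eps(x))\le P(A)+4\pi\eps^2-P(A\cap B_\eps(x))
\le P(A)+4\pi(\eps^2-\eps'^2)\le P(A)+16\pi\eps\tau .
\]
Adding the balls one at a time, we obtain
$P(\Om_\tau)\le P(\Om)+C(1+\eps\,\#X)\tau$. Moreover,
\[
|\Om_\tau|\le|\Om|-\tau\int_\Om\operatorname{div}\zeta\,dz+C\tau^2
+8\pi\eps^2\tau\,\#X\le|\Om|-\tau,
\]
because $\int_\Om\operatorname{div}\zeta\,dz\ge4\pi-C|\Om\Delta B_1|$. By
continuity, $|\Om_\tau|=|\Om|-v$ for some $\tau\le v$.
\end{proof}

By (iii), minimizers and generalized minimizers may be compared with any
finite family having the same total volume and number of charges. In
particular, the components of a generalized minimizer are minimizers.
Comparing with $\#X$ solvation balls and one uncharged ball, we see that
every minimizer satisfies
\begin{equation}\label{apriori}
E(\Om,X)\le c_0|\Om|^{2/3}+4\pi\eps^2\,\#X .
\end{equation}

We call $(\Om,X)$ \emph{indivisible} if
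$E(\Om,X)\le E(\Om_1,X_1)+E(\Om_2,X_2)$ for every partition of $(\Om,X)$
into two configurations with $X_1,X_2\ne\emptyset$. Minimizers are
indivisible. The next lemma adapts the averaging over plane cuts of Frank,
Killip and Nam \cite{FKN}. Our cuts may be curved, and they go around the
solvation balls.

\begin{lemma}\label{lemcut}
Let $(\Om,X)$ be indivisible, with $n$ charges. Then
\begin{equation}\label{cutone}
\lambda\,n(n-1)\le8|\Om|+4n|B_\eps|\le12|\Om|.
\end{equation}
Moreover, if $R>2\eps$, $h>0$ and $j:=\#\{x\in X:|x|\ge R+h\}$, then
\begin{equation}\label{cuttwo}
\lambda\,j(n-1)\,\frac h{2R+h}\le32\,|\Om\setminus B_{R-2\eps}|.
\end{equation}
\end{lemma}

\begin{proof}
Let $f:\R^3\to\R$ be $1$-Lipschitz. Define $\tilde f\in BV_{\rm loc}(\R^3)$
to be $f(x)$ on $B_\eps(x)$, for $x\in X$, and to be $f$ outside the union
$D$ of these balls. For almost every $t$, the set $G_t:=\{\tilde f>t\}$ and
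its complement partition $(\Om,X)$ into two configurations. By
\cite[Theorem 16.3]{Maggi},
\[
P(\Om\cap G_t)+P(\Om\setminus G_t)=P(\Om)+2P(G_t;\Om^{(1)}),
\]
where $\Om^{(1)}$ is the set of points of density one of $\Om$.
Indivisibility then gives
\[
\lambda\sum_{x,y\in X,\ f(y)\le t<f(x)}\frac1{|x-y|}\le2P(G_t;\Om^{(1)}),
\]
which is trivially true if all charges lie on one side. Integrating in $t$
and using the coarea formula, we get
\begin{equation}\label{cutf}
\lambda\sum_{\{x,y\}}\frac{|f(x)-f(y)|}{|x-y|}\le
2\int_{\Om\setminus D}|\nabla f|\,dz
+2\sum_{x\in X}\int_{\partial B_\eps(x)}|f-f(x)|\,d\H^2 .
\end{equation}

Take first $f(z)=\omega\cdot z$ with $|\omega|=1$. The right-hand side of
\eqref{cutf} equals $2|\Om|+n|B_\eps|$. The average of $|\omega\cdot z|$
over $\omega$ is $|z|/2$, and \eqref{cutone} follows.

Next let $\Pi$ be the nearest point projection onto $\overline B_R$. The
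map $F(z):=z-\Pi(z)$ is $1$-Lipschitz and vanishes in $B_R$. Take
$f=\omega\cdot F$. Only the charges with $|x|>R-\eps$ contribute to the
last sum in \eqref{cutf}. Each of their integrals is at most $3|B_\eps|$,
and their balls lie in $\Om\setminus B_{R-2\eps}$. Averaging over $\omega$,
we find
\begin{equation}\label{cutF}
\lambda\sum_{\{x,y\}}\frac{|F(x)-F(y)|}{|x-y|}\le16\,|\Om\setminus B_{R-2\eps}|.
\end{equation}
Write $x=au$ and $y=bw$, with $a:=\max\{|x|,R\}$ and $b:=\max\{|y|,R\}$,
so that $\Pi(x)=Ru$ and $\Pi(y)=Rw$. As in the inequality of Dunkl and
Williams \cite{DW},
\[
(x-y)\cdot(u-w)=\frac{a+b}2|u-w|^2+\frac{a-b}2\big(|u|^2-|w|^2\big)
\ge\frac{a+b}2|u-w|^2 .
\]
Hence $|\Pi(x)-\Pi(y)|\le\frac{2R}{a+b}|x-y|$. If $|x|\ge R+h$, it follows
that $|F(x)-F(y)|\ge\frac h{2R+h}|x-y|$. At least $j(n-1)/2$ pairs contain
such a charge, so \eqref{cutF} implies \eqref{cuttwo}.
\end{proof}

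We shall need to know that a set with small isoperimetric deficit has very
little volume outside a thin neighborhood of a ball. We use the following
theorem of Fusco and Julin \cite{FJ}. If $|\Om|=4\pi/3$ and
$\delta:=P(\Om)-4\pi$, then after a translation
\begin{equation}\label{FJ}
|\Om\Delta B_1|^2+\int_{\partial^*\Om}|\nu-\hat z|^2\,d\H^2(z)\le C\delta,
\qquad \hat z:=\frac z{|z|},
\end{equation}
where $\nu$ is the outer normal to $\Om$.

\begin{lemma}\label{lemnear}
Let $|\Om|=4\pi/3$, let $\delta=P(\Om)-4\pi$ be small, and assume
\eqref{FJ}. Then
\begin{equation}\label{near}
|\Om\setminus B_{1+h_\delta}|+|B_{1-h_\delta}\setminus\Om|\le C\delta^{3/2},
\qquad\text{where }h_\delta:=C\sqrt\delta\,|\log\delta|,\quad h_0:=0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Statements about radii are meant almost
everywhere. Let $\ell(\rho)$ be the perimeter of $\Om\cap\partial B_\rho$
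in the sphere $\partial B_\rho$. By the coarea formula for spherical slices
(see \cite{CPS}) and \eqref{FJ}, for every open interval
$I\subset(0,\infty)$ we have
\begin{equation}\label{slices}
\int_I\ell(\rho)\,d\rho\le\int_{\partial^*\Om\cap\{|z|\in I\}}
\sqrt{1-(\nu\cdot\hat z)^2}\,d\H^2\le C\sqrt{\delta\,P(\Om;\{|z|\in I\})}.
\end{equation}
If $\Om\cap\partial B_\rho$ or its complement in $\partial B_\rho$ has area
$a\le2\pi\rho^2$, then $\sqrt a\le\ell(\rho)$ by the isoperimetric
inequality on the sphere.

\smallskip
\noindent\emph{Step 1: The outer estimate.}
For $r\ge1$ let
\[
V(r):=|\Om\setminus B_r|,\qquad a(r):=\H^2(\Om\cap\partial B_r)=-V'(r),
\qquad S(r):=P(\Om;\R^3\setminus\overline B_r).
\]
By the divergence theorem, the integral of $\nu\cdot\hat z$ over
$\partial^*\Om\setminus\overline B_r$ equals
$a(r)+\int_{\Om\setminus B_r}2|z|^{-1}dz$. Since
$1-\nu\cdot\hat z=\frac12|\nu-\hat z|^2$, this gives
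\[
a(r)\le S(r)\le a(r)+2V(r)+C\delta .
\]
As $V(1)\le C\sqrt\delta$, there is $r_1\in(1,1+C\sqrt\delta)$ with
$a(r_1)\le1$, and hence $S(r_1)\le2$. For $\rho>r>r_1$ we have
$a(\rho)\le S(r)\le2$. Thus, by \eqref{slices},
\[
V(r)\le\sqrt{S(r)}\int_r^\infty\ell(\rho)\,d\rho\le C\sqrt\delta\,S(r)
\le C\sqrt\delta\,\big(a(r)+V(r)+\delta\big).
\]
For small $\delta$ we get $V\le C\sqrt\delta\,(\delta-V')$, so that
\[
V(r)\le C\delta^{3/2}+V(r_1)\exp\Big(-\frac{r-r_1}{C\sqrt\delta}\Big).
\]
This proves the bound on the first term in \eqref{near}.

\smallskip
\noindent\emph{Step 2: The inner estimate.}
For $\frac12<r<1$ we now let
\[
V(r):=|(B_r\setminus B_{1/2})\setminus\Om|,\qquad
a(r):=\H^2(\partial B_r\setminus\Om)=V'(r),\qquad S(r):=P(\Om;B_r).
\]
The divergence theorem for $\hat z$ in $B_r\setminus\Om$ shows that the
integral of $\nu\cdot\hat z$ over $\partial^*\Om\cap B_r$ is at most
$a(r)$. Hence $S(r)\le a(r)+C\delta$. The divergence theorem for $z/|z|^3$
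in $(B_r\setminus B_\rho)\setminus\Om$ gives
\[
a(\rho)\le a(r)+4S(r)\le5a(r)+C\delta\qquad\text{for }\tfrac12<\rho<r .
\]
Choose $r_1\in(1-C\sqrt\delta,1)$ with $a(r_1)\le1/10$. Then
$a(\rho)\le1\le2\pi\rho^2$ on $(\frac12,r_1)$, and for $r<r_1$ we obtain
\[
V(r)\le C\sqrt{a(r)+\delta}\int_{1/2}^r\ell(\rho)\,d\rho
\le C\sqrt\delta\,\big(V'(r)+\delta\big).
\]
As before, $V(1-h_\delta)\le C\delta^{3/2}$. Finally, pick
$r\in(\frac12,\frac34)$ with $a(r)\le C\delta^{3/2}$. Then
$P(B_r\setminus\Om)=S(r)+a(r)\le C\delta$, and the isoperimetric inequality
yields $|B_r\setminus\Om|\le C\delta^{3/2}$.
\end{proof}

We turn to point charges. For a finite set $Y$ we write
$U_Y(z):=\sum_{y\in Y}|z-y|^{-1}$. Part (ii) of the next lemma is
essentially Dahlberg's argument for the separation of Fekete points
\cite{Dah}.

\begin{lemma}\label{lempot}
Let $\ell\ge1$, $0\le\eta\le10^{-5}\ell^{-1/2}$ and $R:=1-2\eta$. Let
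$Y\subset\overline B_{1+\eta}$ have $\ell$ points, and set
$\mu:=\min_{\overline B_R}U_Y$.
\begin{enumerate}[(i)]
\item We have $\mu\le\ell/R$.
\item If $U_Y(z)\le\mu$, then $|z|\ge R$ and
$\operatorname{dist}(z,Y)\ge1/(3\sqrt\ell)$.
\item If $Y\cap B_R=\emptyset$ and the mutual distances in $Y$ are at least
$1/(3\sqrt\ell)$, then $\mu\le\ell-\frac1{200}\sqrt\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $U_Y$ over $\partial B_R$ is
$\sum_{y\in Y}1/\max\{R,|y|\}\le\ell/R$, which gives (i). The function $U_Y$
is superharmonic, and by analyticity it is not constant in $B_R$. Therefore
$U_Y>\mu$ in $B_R$. The minimum principle in the exterior of $B_R$ gives
$U_Y(z)\ge\mu\min\{1,R/|z|\}$ for all $z$.

Let $y\in Y$ and $\rho:=\ell^{-1/2}$. On $\partial B_\rho(y)$ we have
\[
U_Y\ge\frac{\mu R}{1+\eta+\rho}\ge\mu-\frac\ell R(3\eta+\rho)\ge\mu-2\sqrt\ell .
\]
So $U_{Y\setminus\{y\}}\ge\mu-3\sqrt\ell$ on this sphere, and by the minimum
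principle also inside it. This means that
\begin{equation}\label{peak}
U_Y(z)\ge\mu+\frac1{|z-y|}-3\sqrt\ell\qquad\text{for }|z-y|\le\ell^{-1/2},
\end{equation}
and (ii) follows.

In case (iii), let $s:=1/(6\sqrt\ell)$. The balls $B_s(y)$, $y\in Y$, are
disjoint, and in them $U_Y-\mu\ge3\sqrt\ell$ by \eqref{peak}. Each $y$ is
within distance $3\eta\le s/2$ of $\partial B_R$, so
$B_s(y)\cap\partial B_R$ has area at least $\pi s^2/4$. Averaging
$U_Y-\mu\ge0$ over $\partial B_R$, we find
\[
\frac\ell R-\mu\ge\ell\cdot3\sqrt\ell\cdot\frac{s^2}{16}=\frac{\sqrt\ell}{192}.
\]
Since $\ell/R\le\ell+3\cdot10^{-5}\sqrt\ell$, this proves (iii).
\end{proof}

The following facts on Thomson's problem are classical \cite{Dah,Wag,KS}.
We include the proof because we need explicit constants.

\begin{lemma}\label{lemthomson}
For $n\ge2$, a set $Z_n\subset\overline B_1$ attaining $T(n)$ lies on
$\partial B_1$ and has mutual distances at least $1/(3\sqrt n)$. Moreover,
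for all $n\ge0$,
\begin{equation}\label{thomson}
T(n+1)\le T(n)+n,\qquad n^2-\sqrt2\,n^{3/2}\le2T(n)\le n(n-1).
\end{equation}
\end{lemma}

\begin{proof}
Each $x\in Z_n$ minimizes $U_{Z_n\setminus\{x\}}$ over $\overline B_1$. Thus
Lemma \ref{lempot} with $\eta=0$ gives everything except the lower bound on
$T(n)$, which is trivial for $n\le1$. The kernel $K(z):=(|z|^2+b^2)^{-1/2}$
is positive definite. If $\sigma$ is the uniform probability measure on
$\partial B_1$, then $K*\sigma=\frac12(\sqrt{4+b^2}-b)\ge1-b/2$ on
$\partial B_1$. Testing $K$ with $\sum_{x\in Z_n}\delta_x-n\sigma$ gives
$2T(n)\ge n^2(1-b/2)-n/b$, and we take $b=\sqrt{2/n}$.
\end{proof}

\section{The price of a charge: Proof of Theorem \ref{teoprice}}

\begin{proof}[Proof of Theorem \ref{teoprice}]
We may take $\eps=1$. The function $e$ is an infimum of nondecreasing
affine functions of $\gamma$, so it is nondecreasing and concave.

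If a configuration is not indivisible, it splits into two configurations
with fewer charges, and one of them has smaller energy per charge.
Repeating this finitely many times, we see that the infimum in
\eqref{price} may be restricted to indivisible configurations with $k\ge1$
charges and $E\le4\pi k$. For these the isoperimetric inequality gives
$|\Om|\le\frac{4\pi}3k^{3/2}$, so \eqref{cutone} yields
\begin{equation}\label{kbound}
\gamma(k-1)\le\frac{16\pi}3\big(2\sqrt k+1\big).
\end{equation}
Hence $k$ is bounded in terms of any lower bound for $\gamma$. Since
$P(\Om)\ge4\pi$, we get $e(\gamma)>0$. The ratio $(2\sqrt k+1)/(k-1)$
decreases for $k\ge2$, and $\frac{16\pi}3(2\sqrt2+1)<64.2$. For
$\gamma\ge65$ this forces $k=1$, and so $e(\gamma)=4\pi$.

Let now $\gamma\le1$. By \eqref{cutone} and the bound $|\Om|\ge k$, we have
$|\Om|\ge c\max\{k,\gamma k^2\}\ge c\gamma^{1/2}k^{3/2}$. Therefore
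$P(\Om)\ge c\gamma^{1/3}k$. Conversely, for an integer $M\ge1$ a cube of
side $2M$ contains $M^3$ unit balls centered on a cubic lattice, and
$W\le CM^5$ for their centers. Thus $e(\gamma)\le24/M+C\gamma M^2$, and we
choose $M=\lceil\gamma^{-1/3}\rceil$.
\end{proof}

From now on we assume \eqref{standing}. The constants $c,C$ may depend on
$\gamma_0$, and we decrease $\eps_0$ whenever necessary. The proof above
shows that $e(\gamma)\ge c$, and that there is a configuration
$(\Om_0,X_0)$ with
\begin{equation}\label{droplet}
1\le k:=\#X_0\le C,\qquad|\Om_0|\le C\eps^3,\qquad
E(\Om_0,X_0)\le\big(e(\gamma)+\eps\big)\eps^2k .
\end{equation}
We also note that $\eps N_*\le C$.

\section{Shape of minimizers: Proof of Theorem \ref{teoshape}}

Competitors which are close to the ball in $L^1$ may still have long
charged protrusions. As in \cite{MNR2}, we cut these off and absorb the
resulting error into the perimeter.

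\begin{proof}[Proof of Theorem \ref{teoshape}]
Set $\delta:=P(\Om)-4\pi$, $q:=\lambda N(N-1)$ and $L:=|\log\eps|$. We
divide the proof into five steps.

\smallskip
\noindent\emph{Step 1: First estimates.}
By \eqref{cutone} we have $q\le16\pi$, so $N\le C\eps^{-3/2}$. Then
\eqref{apriori} gives $\delta\le C\eps^{1/2}$, and we translate $\Om$ so
that \eqref{FJ} and \eqref{near} hold. By Lemma \ref{lemthomson}, the pair
$(B_1,(1-\eps)Z_N)$ belongs to $\A_N$. Hence
\begin{equation}\label{compare}
\delta+\lambda W(X)\le\frac{\lambda T(N)}{1-\eps}\le q .
\end{equation}
This proves the upper bound on $W(X)$ in \eqref{shape}.

Let $R:=1+h_\delta+2\eps$. For $0<h\le1$, let $j(h)$ be the number of
charges with $|x|\ge R+h$. From \eqref{cuttwo} and \eqref{near} we obtain
\begin{equation}\label{outliers}
q\,\frac{j(h)}N\le\frac{C_1\delta^{3/2}}h ,
\end{equation}
with $C_1$ universal.

\smallskip
\noindent\emph{Step 2: The bound $\gamma\eps N\le C$.}
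Since $\delta\le q$, \eqref{outliers} gives
$j(1)\le C_1\sqrt\delta\,N\le N/10$. So at least $9N/10$ charges lie in
$B_3$, and any such charge $x$ satisfies
$U_{X\setminus\{x\}}(x)\ge N/15$. Remove $x$, place it in a separate ball
of radius $\eps$, and take the volume $|B_\eps|$ from $\Om$ by Lemma
\ref{lemvol}(ii). Minimality gives
\[
\frac{\lambda N}{15}\le4\pi\eps^2+C(1+\eps N)\eps^3\le5\pi\eps^2 .
\]
Thus $\gamma\eps N\le C$. It follows that
\begin{equation}\label{Nq}
\eps N\le C,\qquad q\le C\eps .
\end{equation}

\smallskip
\noindent\emph{Step 3: Confinement of the charges.}
If $\delta=0$, then $X\subset\Om=B_1$. Assume $\delta>0$. Discarding the
$j=j(h)$ outer charges and using \eqref{thomson}, we have
\[
\lambda W(X)\ge\frac{\lambda T(N-j)}{R+h}\ge\frac{\lambda T(N)}{R+h}-q\,\frac jN .
\]
Combining this with \eqref{compare} and \eqref{outliers}, we get
\[
\delta\le q\,(4\eps+h_\delta+h)+\frac{C_1\delta^{3/2}}h .
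\]
With $h=2C_1\sqrt\delta$ the last term is $\delta/2$ and can be absorbed.
Therefore
\begin{equation}\label{absorb}
\delta\le Cq\,\big(\eps+\sqrt\delta\,|\log\delta|\big).
\end{equation}
Either $\delta\le\eps^2$, or $|\log\delta|\le2L$. In both cases \eqref{Nq}
and \eqref{absorb} imply
\[
\delta\le C\eps^2L^2,\qquad h_\delta\le C\eps L^2 .
\]
Using \eqref{absorb} once more, we find $\delta\le Cq\eps L^2$. Then
\eqref{outliers} and \eqref{Nq} give
\[
j(h)\le\frac{CN\eps L^2\sqrt\delta}h\le\frac{C\eps L^3}h .
\]
The integer $j(h)$ thus vanishes when $h$ is a large multiple of
$\eps L^3$. So all the solvation balls are contained in $B_{r_0}$, for some
$r_0$ with $1+h_\delta\le r_0\le1+C\eps L^3$.

\smallskip
\noindent\emph{Step 4: Confinement of the boundary.}
For $r>r_0$ let $V(r):=|\Om\setminus B_r|$, which is at most
$C\delta^{3/2}$. We compare $(\Om,X)$ with $(\Om\cap B_r,X)$, restoring the
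volume by Lemma \ref{lemvol}(i). For almost every $r$ this gives
$P(\Om;\R^3\setminus\overline B_r)\le|V'|+CV$, and hence
\[
c_0V^{2/3}\le P(\Om\setminus B_r)\le2|V'|+CV .
\]
Since $V$ is small, $|V'|\ge cV^{2/3}$. Integrating, we see that $V$
vanishes at $r_0+C\sqrt\delta$.

For $r<1-h_\delta$ let instead $V(r):=|B_r\setminus\Om|$, which again is at
most $C\delta^{3/2}$. We compare with $(\Om\cup B_r,X)$ and restore the
volume by Lemma \ref{lemvol}(ii), at a cost $CV$ by \eqref{Nq}. The same
differential inequality follows, and $V$ vanishes at
$1-h_\delta-C\sqrt\delta$.

This proves the inclusions in \eqref{shape}, with $\eta=C\eps L^3\ge\eps$.
The lower bound on $W(X)$ holds because $X\subset B_{1+\eta}$.

\smallskip
\noindent\emph{Step 5: Position of the charges.}
By \eqref{Nq} we have $\eta\sqrt N\le C\eps^{1/2}L^3$. So, for $x\in X$,
Lemma \ref{lempot} applies to $Y:=X\setminus\{x\}$. Let $z$ be a minimum
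point of $U_Y$ in $\overline B_{1-2\eta}$. Then $B_\eps(z)\subset\Om$, and
$\operatorname{dist}(z,Y)\ge1/(3\sqrt N)\ge2\eps$ by Lemma
\ref{lempot}(ii). Hence $(\Om,Y\cup\{z\})\in\A_N$, and minimality gives
$U_Y(x)\le U_Y(z)$. Applying Lemma \ref{lempot}(ii) to $x$, we obtain
\eqref{sep}.
\end{proof}

\section{The existence threshold: Proof of Theorems \ref{teomain} and \ref{teogen}}

We begin with nonexistence. If the potential of a drop exceeds the price of
a charge, it pays to emit a droplet.

\begin{proposition}\label{proevap}
If $E$ has a minimizer in $\A_N$, then $N<N_*+\frac32\sqrt{N_*}+C$.
\end{proposition}

\begin{proof}
Let $(\Om,X)$ be a minimizer, and let $(\Om_0,X_0)$ and $k$ be as in
\eqref{droplet}. We may assume $N>k$. Removing $k$ charges chosen uniformly
at random from $X$ decreases $W$ on average by
\[
\Big(1-\frac{(N-k)(N-k-1)}{N(N-1)}\Big)W(X)
=\frac{k(2N-k-1)}{N(N-1)}\,W(X)\ge k\Big(1-\frac kN\Big)\frac{2W(X)}N .
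\]
We remove $k$ charges for which the decrease is at least the average. We
then take the volume $|\Om_0|$ from $\Om$ by Lemma \ref{lemvol}(ii), which
costs at most $C\eps^3$ since $\eps N\le C$. Finally we add $(\Om_0,X_0)$
as a separate component. By minimality,
\[
\lambda k\Big(1-\frac kN\Big)\frac{2W(X)}N\le e(\gamma)\eps^2k+C\eps^3 .
\]
By \eqref{shape} and \eqref{thomson} we have
$2W(X)/N\ge(N-\sqrt{2N})/(1+\eta)$. Dividing by $\lambda k$ and recalling
that $e(\gamma)\ge c$, we get
\[
N-\sqrt{2N}-k\le(1+C\eta)N_*\le N_*+\tfrac1{100}\sqrt{N_*},
\]
where we used $\eta\sqrt{N_*}\le C\eps^{1/2}|\log\eps|^3$. Solving for $N$
gives $N\le N_*+(\sqrt2+\frac1{100})\sqrt{N_*}+C$.
\end{proof}

Next we show that a generalized minimizer has only one large component.

\begin{proposition}\label{prodroplets}
Let $N\le\eps^{-3}/C$, and let $(\Om_i,X_i)_{i\ge1}$ be a generalized
minimizer for $\A_N$. Set $v_i:=|\Om_i|$ and $k_i:=\#X_i$, with
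$v_1\ge v_2\ge\dots$. Then
\[
v_i\le C\eps^3,\qquad1\le k_i\le C\qquad\text{for }i\ge2 .
\]
If $\gamma\ge65$, then for $i\ge2$ we have $k_i=1$, and $\Om_i$ is a ball
of radius $\eps$.
\end{proposition}

\begin{proof}
Each component is a minimizer, so \eqref{cutone} gives
$k_i\le1+C(v_i/\eps^3)^{1/2}$. Hence there is $K=K(\gamma_0)$ such that
$v_i\ge K\eps^3$ implies
\begin{equation}\label{large}
4\pi\eps^2k_i\le\tfrac1{10}c_0v_i^{2/3},\qquad
P(\Om_i)\le\tfrac{11}{10}c_0v_i^{2/3},
\end{equation}
the second inequality being a consequence of \eqref{apriori}. For $i\ge2$,
replace the $i$-th component by $k_i$ separate solvation balls, and give
the remaining volume to $\Om_1$ by Lemma \ref{lemvol}(i). Minimality yields
\begin{equation}\label{dissolve}
c_0v_i^{2/3}\le E(\Om_i,X_i)\le4\pi\eps^2k_i
+\frac{2P(\Om_1)}{3v_1}\big(v_i-k_i|B_\eps|\big).
\end{equation}
If $v_i\ge K\eps^3$, then \eqref{large} holds for both $1$ and $i$. The
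right-hand side of \eqref{dissolve} is then at most
$(\frac1{10}+\frac{11}{15})c_0v_i^{2/3}$, a contradiction. So
$v_i<K\eps^3$ and $k_i\le C$ for $i\ge2$.

At most one component is uncharged, since two of them could be replaced by
a single ball of smaller perimeter. Therefore
$v_1\ge\frac{4\pi}3-K(N+1)\eps^3\ge1$, and $P(\Om_1)/v_1\le C$ by
\eqref{large}. If $k_i=0$ for some $i\ge2$, then \eqref{dissolve} gives
$v_i^{2/3}\le Cv_i$, which is impossible for small $\eps$.

Finally, let $\gamma\ge65$ and $i\ge2$. By \eqref{dissolve} we have
$v_i\le(1+C\eps)k_i^{3/2}|B_\eps|$. Then \eqref{cutone} gives
\eqref{kbound} for $k=k_i$, with the right-hand side multiplied by
$1+C\eps$. This still forces $k_i=1$. Now \eqref{dissolve} and concavity
give
\[
\tfrac23c_0v_i^{-1/3}\big(v_i-|B_\eps|\big)\le
c_0\big(v_i^{2/3}-|B_\eps|^{2/3}\big)\le C\big(v_i-|B_\eps|\big).
\]
Since $v_i\le K\eps^3$, we conclude that $v_i=|B_\eps|$.
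\end{proof}

The last ingredient is the counterpart of the redistribution of charge in
\cite{MNR2}. If the potential of the main drop is below the price of a
charge, it pays to take a droplet back.

\begin{proposition}\label{proredist}
In the setting of Proposition \ref{prodroplets}, write
$v_1=\frac{4\pi}3r^3$ and $n:=k_1$. If there are at least two components,
then $n\ge rN_*+\frac1{200}\sqrt{rN_*}-C$.
\end{proposition}

\begin{proof}
We have $\frac12\le r\le1$. Let $k:=k_2\le C$. Rescale $(\Om_1,X_1)$ by the
factor $1/r$. We obtain a minimizer in $\A_n$ for the parameters $\gamma$
and $\eps':=\eps/r$. Let $\eta$ be the number in Theorem \ref{teoshape}
corresponding to $\eps'$, and set $R:=1-2\eta$.

If $n\ge2$, then $\eps n\le C$, and after a translation \eqref{shape} and
\eqref{sep} hold. If $n\le1$, the rescaled drop is the unit ball, and we
move its charge, if there is one, to $\partial B_R$ without changing the
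energy. In both cases the drop contains $B_{1-\eta}$ and, if $n\ge1$, the
charges satisfy the hypotheses of Lemma \ref{lempot}(iii).

We add $k$ new charges one at a time. Each is placed at a minimum point in
$\overline B_R$ of the potential of the $\ell$ charges already present, or
anywhere on $\partial B_R$ if $\ell=0$. By Lemma \ref{lempot}(ii), the new
charge lies on $\partial B_R$, at distance at least
$1/(3\sqrt{\ell+1})\ge2\eps'$ from the others. So the result is a
configuration, and the hypotheses of Lemma \ref{lempot}(iii) persist. Each
step therefore increases $W$ by at most $\ell-\frac1{200}\sqrt\ell$. This
expression is increasing in the integer $\ell\ge0$.

We now return to the original scale, delete the second component, and give
its volume to the main drop by Lemma \ref{lemvol}(i). By \eqref{price} and
minimality, with $\ell:=n+k-1$,
\[
e(\gamma)\eps^2k\le E(\Om_2,X_2)\le
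\frac{\lambda k}r\Big(\ell-\frac{\sqrt\ell}{200}\Big)+C\eps^3 .
\]
It follows that $\ell-\frac1{200}\sqrt\ell\ge(1-C\eps)\,rN_*\ge rN_*-C$. In
particular $\sqrt\ell\ge\sqrt{rN_*}-C$, and the claim follows since
$n\ge\ell-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teogen}]
The assertions on the droplets are in Proposition \ref{prodroplets}. There
are at most $N$ droplets, so $r\ge1-CN\eps^3$. The lower bound in
\eqref{window} is Proposition \ref{proredist}. For the upper bound we apply
Proposition \ref{proevap} to the rescaled main drop, observing that
replacing $\eps$ by $\eps/r$ turns $N_*$ into $rN_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teomain}]
Part (ii) is Proposition \ref{proevap}. In part (i) we have $\eps N\le C$,
so Theorem \ref{teogen} applies, with $1-r\le C\eps^2$ and hence
$(1-r)N_*\le C$. Take a generalized minimizer. If it had a droplet,
\eqref{window} would give
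\[
N>n\ge N_*+\tfrac1{200}\sqrt{N_*}-C',
\]
with $C'$ depending only on $\gamma_0$. This is excluded once the constant
in the statement is at least $C'$. So the generalized minimizer has a
single component, which is a minimizer in $\A_N$.
\end{proof}

\section{Asymptotic regimes: Proof of Theorem \ref{teoasy}}

\begin{proof}[Proof of Theorem \ref{teoasy}]
In both regimes $\eps N$ is bounded and $\gamma$ is bounded below. Consider
a generalized minimizer whose main drop has $n$ charges. We use Theorem
\ref{teogen}, the isoperimetric inequality and \eqref{shape} for the main
drop, and \eqref{price} for the droplets. This gives
\begin{equation}\label{lower}
\inf_{\A_N}E\ge4\pi+(1-o(1))\lambda T(n)+e(\gamma)\eps^2(N-n)-CN\eps^3 .
\end{equation}

Conversely, let $0\le n'\le N$. Distribute $N-n'$ charges among copies of
the droplet \eqref{droplet} and fewer than $k$ single solvation balls. Put
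the remaining volume in a ball $B_\rho$, where $\rho\ge1-CN\eps^3$, with
charges at $(\rho-\eps)Z_{n'}$. This is a configuration by Lemma
\ref{lemthomson}. By Lemma \ref{lemvol}(iii),
\begin{equation}\label{upper}
\inf_{\A_N}E\le4\pi+(1+o(1))\lambda T(n')
+\big(e(\gamma)+\eps\big)\eps^2(N-n')+C\eps^2 .
\end{equation}
If $\gamma\ge65$ we can use single balls only, and then the last term in
\eqref{upper} is absent.

In case (i), \eqref{thomson} gives $T(n)=\frac12n^2+O(\eps^{-3/2})$ for
$n\le N$. By \eqref{lower} and \eqref{upper}, the limit exists and equals
\[
\min_{0\le\tau\le t}\Big\{\frac{\gamma\tau^2}2+e(\gamma)(t-\tau)\Big\},
\]
which is the expression in the statement.

In case (ii) we have $\gamma\ge65$ for small $\eps$, so $e(\gamma)=4\pi$.
Let $\Psi(n):=\theta T(n)+4\pi(N-n)$. Dividing \eqref{lower} and
\eqref{upper} by $\eps^2$, we get $\Psi(n)\le\Psi(n')+o(1)$ for all $n'$.
Since $N$ is fixed, for small $\eps$ the number $n$ minimizes $\Psi$ on
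$\{0,\dots,N\}$. If $\theta<\theta_N$, the only minimum point is $n=N$, so
every generalized minimizer has a single component and a minimizer exists.
If $\theta>\theta_N$, then $N$ is not a minimum point. A minimizer in
$\A_N$ would be a generalized minimizer with $n=N$, so none exists.
\end{proof}

\end{document}
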